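\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Class and breadth of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group of nilpotence class $c$ whose largest conjugacy class has size $p^b$.  We show that $c \le \frac{3}{2} b + 7$, which lowers Cartwright's coefficient $5/3$.  We also show that the coefficient $p/(p-1)$ in the bound of Leedham-Green, Neumann and Wiegold is not best possible for any prime $p$.  We do not decide whether the coefficient can be lowered to $1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $G$ is always a finite $p$-group.  The {\it breadth} of $G$ is the integer $b$ for which the largest conjugacy class of $G$ has size $p^b$, and we write $c$ for the nilpotence class of $G$.  The problem of bounding $c$ in terms of $b$ has a long history (see \cite{LNW}, \cite{Gallian}, \cite{MacD}, \cite{Cart}, \cite{ENO}, and \cite{Skutin}).  In 1969, Leedham-Green, Neumann and Wiegold \cite{LNW} proved that
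$$
c \le \frac{p}{p-1}\, b + 1.
$$
The class-breadth conjecture asserted that $c \le b+1$.  It holds when $b$ is small (\cite{Gallian} and \cite{MacD}), but Felsch, Neub\"user and Plesken \cite{FNP} showed that $c - b$ is unbounded for $2$-groups.

This leaves the problem of finding the correct coefficient of $b$.  For $p = 2$, the bound above has coefficient $2$, and in 1987 Cartwright \cite{Cart} proved that $c \le \frac{5}{3} b + 1$.  As far as we know, $5/3$ for $p = 2$ and $p/(p-1)$ for odd $p$ are the best coefficients in the literature.  We lower all of them.  Our main result is the following.

\begin{thm} \label{first}
Let $G$ be a $p$-group of class $c$ and breadth $b$.  Then $c \le \frac{3}{2} b + 7$.
\end{thm}

The new case of Theorem \ref{first} is $p = 2$.  For odd primes, we have a stronger coefficient.

\begin{thm} \label{second}
Let $G$ be a $p$-group of class $c$ and breadth $b$, where $p$ is odd.  Then
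$$
c \le \frac{p}{p-1} \cdot \frac{p^3}{p^3+1}\, b + 2p + 1.
$$
\end{thm}

These theorems fall short of determining the best coefficient.  In particular, we are not able to decide whether $c \le b + o(b)$ holds for all $p$-groups.

Our starting point is the count of \cite{LNW}: an element outside the $i$th two-step centralizer has a centralizer that does not cover the $i$th lower central factor.  This count is wasteful only where the lower central factors have order $p$.  There we let $G$ act by conjugation on a coset that spans several consecutive factors, and we bound the proportion of elements that have a fixed point.  The argument breaks down when the power map makes the lower central series periodic, which is a familiar situation in coclass theory \cite{LGM}.  In that case, we give less weight to the elements of a suitable subgroup.  The proofs use only elementary facts about commutators.

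\section{Basics}

We set $G_1 = G$ and $G_{i+1} = [G_i,G]$, and we write $G_i^p$ for the subgroup generated by the $p$th powers in $G_i$.  Our commutators satisfy $x^y = x[x,y]$.  For $S \subseteq G$, put $\mu (S) = |S|/|G|$.  For $g \in G$, define $b_i (g)$ by
$$
p^{b_i (g)} = |G_i : C_{G_i} (g) G_{i+1}|.
$$
The product of these indices is $|G:C_G (g)|$, so $\sum_i b_i (g) \le b$.

For $1 \le i < c$, let $C_i = C_G (G_i/G_{i+2})$.  This is a proper subgroup of $G$ that contains $G'$.  We call the index $i$ {\it thin} if $|G:C_i| = |G_{i+1}:G_{i+2}| = p$.  If $i$ is thin, then $\Phi (G) \le C_i$.  Suppose that $|G_i:G_{i+1}| = p$ and $v \in G_i \setminus G_{i+1}$.  Then $g \mapsto [v,g] G_{i+2}$ is a homomorphism from $G$ onto $G_{i+1}/G_{i+2}$ with kernel $C_i$.  In this case, $i$ is thin if and only if $|G_{i+1}:G_{i+2}| = p$.

The first lemma is essentially the argument of \cite{LNW}.

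\begin{lemma} \label{basic}
Let $1 \le i < c$, and let $D$ be either $G$ or the complement in $G$ of a proper subgroup.  Then $b_i (g) \ge 1$ for $g \notin C_i$, and the average of $b_i$ over $D$ is at least $1 - 1/p$.  If $i$ is not thin, then this average is at least $1 - 1/p^2$.
\end{lemma}

\begin{proof}
The map $v \mapsto [v,g] G_{i+2}$ is a homomorphism on $G_i$ whose kernel contains $C_{G_i} (g) G_{i+1}$, so its image has order at most $p^{b_i (g)}$.  Hence, $b_i (g) \ge 1$ for $g \notin C_i$.  Since $\mu (C_i \cap K) \ge \mu (C_i) \mu (K)$ for every subgroup $K$, the proportion of $D$ lying in $C_i$ is at most $1/|G:C_i|$.  This gives everything except the last statement when $|G:C_i| = p$.  In that case, $G = \langle g \rangle C_i$ for each $g \notin C_i$, so the image above is all of $G_{i+1}/G_{i+2}$.  As $i$ is not thin, $b_i (g) \ge 2$, and the average is at least $2(1 - 1/p) \ge 1 - 1/p^2$.
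\end{proof}

Summing over $i$ gives $b \ge (1 - 1/p)(c-1)$.  This proves Theorem \ref{first} for odd $p$.

We next look at the power map.  Let $m = 2$ if $p = 2$, and let $m = p-1$ if $p$ is odd.  When $j \ge m+3$, the group $G_j/G_{j+m+3}$ is abelian, so
\begin{equation} \label{power}
[G_j^p,G]\, G_{j+m+3} = G_{j+1}^p\, G_{j+m+3}.
\end{equation}
In particular, if $r \le m+1$ and $G_j^p \le G_{j+r}$, then $G_{j+1}^p \le G_{j+r+1}$.  For $j \ge m+3$ and $1 \le e \le m$, we say that $j$ has {\it period} $e$ if
$$
j + e \le c, \qquad |G_j:G_{j+e+1}| = p^{e+1}, \qquad G_j^p\, G_{j+e+1} = G_{j+e}.
$$

\begin{lemma} \label{elementary}
Suppose that $j \ge m+3$ has no period.  If $e \le m$, $j + e \le c$, and $|G_j:G_{j+e+1}| = p^{e+1}$, then $G_j/G_{j+e+1}$ is elementary abelian.
\end{lemma}

\begin{proof}
The lower central factors between $G_j$ and $G_{j+e+1}$ have order $p$, so the normal subgroups of $G$ in this range are terms of the lower central series.  Thus, $G_j^p G_{j+e+1} = G_{j+r}$ with $1 \le r \le e+1$.  If $r \le e$, then $j$ has period $r$.
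\end{proof}

\begin{lemma} \label{period}
Let $k$ be the least index that has a period, and let $e$ be its period.
\begin{enumerate}
\item[(a)] If $k \le j < c$, then $j$ is thin, $|G_j:G_{j+1}| = p$, and $G_j^p \le G_{j+e}$.
\item[(b)] If $j \ge k$, $n \le 3$, and $j + e + n \le c+1$, then $G_j/G_{j+n}$ and $G_{j+e}/G_{j+e+n}$ have the same centralizer in $G$.
\item[(c)] Among any $e+1$ consecutive indices in $[m+3,k-1]$, there is one that is not thin.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{power}) and induction, $G_j^p G_{j+e+1} = G_{j+e}$ for all $j \ge k$.  Hence, the $p$th power map takes $G_j/G_{j+1}$ onto $G_{j+e}/G_{j+e+1}$.  It follows that $|G_j:G_{j+1}| = p$ for $k \le j \le c$, and we have (a).  In (b), the power map takes $G_j/G_{j+n}$ onto $G_{j+e}/G_{j+e+n}$.  These groups have the same order, so this is a $G$-isomorphism.

For (c), suppose that $i, \dots, i+e$ are thin and lie in $[m+3,k-1]$.  Then $i + 1 < k$, and Lemma \ref{elementary} gives $G_{i+1}^p \le G_{i+e+2}$.  By (\ref{power}), we have $G_k^p \le G_{k+e+1}$, which contradicts the definition of $e$.
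\end{proof}

\section{Fixed points}

For each thin index $i$, fix $w = w_i \in G_i$ with $[w,G] \not\le G_{i+2}$.  Suppose that $i, \dots, i+n-1$ are all thin.  Then $G$ acts by conjugation on the subset
$$
X_n = w G_{i+1}/G_{i+n+1}
$$
of $G/G_{i+n+1}$.  Let $K_n$ be the kernel of this action, and let $F_n$ be the set of elements of $G$ that fix a point of $X_n$.  We write $X_n (i)$, $K_n (i)$, and $F_n (i)$ when the index needs to be shown.  Observe that $K_1 = F_1 = C_i$, that $K_n \le K_{n-1}$ and $F_n \subseteq F_{n-1}$, and that $F_n$ is a union of cosets of $K_n$.  Also, $K_n$ centralizes $G_{i+1}/G_{i+n+1}$, and if $|G_i:G_{i+1}| = p$, then $K_n = C_G (G_i/G_{i+n+1})$.

If $b_i (g) = 0$, then $g$ centralizes an element of $w G_{i+1}$.  Thus, $b_i (g) \ge 1$ whenever $g \notin F_n$, and our aim is to show that $F_n$ is small.

The subgroup $Z = G_{i+n}/G_{i+n+1}$ has order $p$ and is central in $G/G_{i+n+1}$.  We call $t \in G$ an {\it $n$-translation} if there is $1 \ne z \in Z$ so that $x^t = xz$ for all $x \in X_n$.

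\begin{lemma} \label{kernel}
Let $n \ge 2$, and suppose that $i, \dots, i+n-1$ are thin.
\begin{enumerate}
\item[(a)] We have $|K_{n-1}:K_n| \le p^n$.  This index is at most $p^{n-1}$ if $C_{i+n-1} \ge C_i \cap \dots \cap C_{i+n-2}$, and it is at most $p$ if $K_{n-1}$ centralizes $G_{i+1}/G_{i+n+1}$.
\item[(b)] There is an $n$-translation if and only if $K_n < K_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $G_{i+n+1}$.  The subgroup $H = \langle w \rangle G_{i+1}$ is normal, and its centralizer is $K_n$.  Each $g \in K_{n-1}$ gives a homomorphism $u \mapsto [u,g]$ from $H$ to $Z$, and this embeds $K_{n-1}/K_n$ in ${\rm Hom} (H/Z,Z)$.  Such a homomorphism is determined by its values at $w$ and at elements $u_j \in G_{i+j} \setminus G_{i+j+1}$ for $1 \le j \le n-1$.  Under the second hypothesis in (a), the value at $u_{n-1}$ is trivial, since $K_{n-1} \le C_i \cap \dots \cap C_{i+n-2}$.  Under the third, the values at all of the $u_j$ are trivial.  This proves (a).

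An $n$-translation lies in $K_{n-1} \setminus K_n$.  Conversely, if $K_n < K_{n-1}$, then we may choose $t \in K_{n-1} \setminus K_n$ that is central modulo $K_n$.  We have $[\langle t \rangle,H,G] = 1 = [G,\langle t \rangle,H]$.  By the three subgroups lemma, $t$ centralizes $[H,G] = G_{i+1}$.  Hence, $t$ multiplies every point of $X_n$ by $[w,t] \ne 1$.
\end{proof}

\begin{lemma} \label{lift}
Suppose that $i, \dots, i+r-1$ are thin, and that $g$ lies in $C_i$ but in none of $C_{i+1}, \dots, C_{i+r-1}$.  Then $g \in F_r$, and the fixed points of $g$ in $X_r$ are congruent modulo $G_{i+r}$.
\end{lemma}

\begin{proof}
For $1 \le j < r$, the map $u \mapsto [u,g]$ induces an isomorphism from $G_{i+j}/G_{i+j+1}$ to $G_{i+j+1}/G_{i+j+2}$.  Thus, if $x \in w G_{i+1}$ satisfies $[x,g] \in G_{i+j+1}$, then there is $u \in G_{i+j}$, unique modulo $G_{i+j+1}$, with $[xu,g] \in G_{i+j+2}$.  Since $g$ fixes every point of $X_1$, both statements follow by induction.
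\end{proof}

The next lemma is the source of our savings.

\begin{lemma} \label{gain}
Let $n \ge 2$, suppose that $i, \dots, i+n-1$ are thin, and suppose that there is an $n$-translation.  If $n \ge 3$, let $U$ be the set of elements of $C_i \cap C_{i+n-1}$ that lie in none of $C_{i+1}, \dots, C_{i+n-2}$.  If $n = 2$, let $U$ be empty.  Then
$$
\mu (F_n) \le \mu (F_{n-1}) - \frac{p-1}{|G:K_n|} - \Bigl( 1 - \frac{1}{p} \Bigr) \mu (U).
$$
\end{lemma}

\begin{proof}
Let $t$ be an $n$-translation.  The cosets $t^j K_n$ with $0 < j < p$ lie in $F_{n-1} \setminus F_n$.  They are contained in $K_{n-1}$, so they are disjoint from $U$.

We have $Ut = U$, and $U \subseteq F_{n-1}$ by Lemma \ref{lift}.  Let $g \in U$, and consider the points $x \in X_n$ that lie over fixed points of $g$ in $X_{n-1}$.  They are congruent modulo $G_{i+n-1}$, and $g \in C_{i+n-1}$, so $[x,g] \in Z$ is the same for all of them.  Hence, exactly one of $g, gt, \dots, gt^{p-1}$ lies in $F_n$.
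\end{proof}

Translations can be found among commutators.

\begin{lemma} \label{commutator}
Let $i \le c-2$ be thin.
\begin{enumerate}
\item[(a)] If $x \in G$ and $y \in C_i$, then $[w,[x,y]] \equiv [w,x,y]$ modulo $G_{i+3}$.
\item[(b)] If $i+1$ is thin and $C_{i+1} \ne C_i$, then $G'$ contains a $2$-translation.
\item[(c)] If $i+1$ and $i+2$ are thin, $C_{i+2} \ne C_i$, and $\Phi (G)$ contains a $2$-translation, then there is a $3$-translation.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $G_{i+3}$, the element $[w,y]$ is central, so $w^{xy} = w^{yx} [w,x,y]$.  Since $[x,y]$ centralizes $G_{i+1}/G_{i+3}$, we obtain (a).  For (b), take $x \notin C_i$ and $y \in C_i \setminus C_{i+1}$.

For (c), let $t \in \Phi (G)$ be a $2$-translation, and let $y \in C_i \setminus C_{i+2}$.  Then $[w,t] \in G_{i+2} \setminus G_{i+3}$, $[w,y] \in G_{i+2}$, and $t \in C_{i+2}$.  Modulo $G_{i+4}$, it follows that $w^{ty} = w^{yt} [w,t,y] \ne w^{yt}$.  On the other hand, $t$ and $y$ commute on $X_2$.  Thus, $[t,y] \in K_2 \setminus K_3$, and Lemma \ref{kernel} applies.
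\end{proof}

\section{Odd primes}

We now have enough to prove Theorem \ref{second}.  In this section, $p$ is odd, so $m + 3 = p+2$.  A {\it block} is a set of $p$ consecutive indices in $[p+2,c-1]$.  A block is {\it constant} if its indices are all thin and all give the same subgroup $C_i$.

\begin{lemma} \label{block}
Let $i, \dots, i+p-1$ be a block.  If the block is constant, assume that $i+1$ has no period.  Then the average of $b_i + \dots + b_{i+p-1}$ over $G$ is at least $(p-1)(1 + p^{-3})$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, it suffices to find one $j$ in the block for which the average of $b_j$ is at least $1 - 1/p + (p-1)/p^3$.  An index that is not thin has this property, so assume that all indices in the block are thin.  If $C_j \ne C_{j+1}$ for two of them, then there is a $2$-translation for $j$.  Since $|G:K_2 (j)| \le p^3$, Lemma \ref{gain} shows that $j$ has the property.

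Now suppose that the block is constant, and let $C = C_i$ and $x \notin C$.  By Lemma \ref{elementary}, $G_{i+1}/G_{i+p+1}$ is elementary abelian.  Write the abelian group $\langle w \rangle G_{i+1}/G_{i+p+1}$ additively.  As $w(x-1)$ has order $p$, the binomial theorem gives $w(x^p - 1) = w(x-1)^p \ne 0$.  Thus, $x^p \in C \setminus K_p (i)$.

Choose $n$ minimal so that $K_n (j) \ne C$ for some $j$ with $j, \dots, j+n-1$ in the block.  Then $n \ge 2$ and $K_{n-1} (j) = C = K_{n-1} (j+1)$, so $K_{n-1} (j)$ centralizes $G_{j+1}/G_{j+n+1}$.  By Lemma \ref{kernel}, there is an $n$-translation for $j$, and $|G:K_n (j)| = p^2$.  We finish by applying Lemma \ref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The interval $[p+2,c-1]$ contains at least $(c - 2p - 1)/p$ disjoint blocks.  It is enough to find a set $D$ over which every block contributes at least $(p-1)(1+p^{-3})$ on average.  If Lemma \ref{block} applies to every block, we take $D = G$.

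Otherwise, there is a constant block $i, \dots, i+p-1$ for which $i+1$ has a period.  Let $k \le i+1$ and $e \le p-1$ be as in Lemma \ref{period}.  The subgroups $C_k, \dots, C_{c-1}$ repeat with period $e$, and $p-1$ consecutive ones are equal.  Hence, they are all equal.  Take $D = G \setminus C_k$.  Then $b_j \ge 1$ on $D$ for $k \le j < c$.  By Lemma \ref{period}(c), every block contains either such an index or an index that is not thin.  By Lemma \ref{basic}, every block contributes at least $(p-1)(1 + p^{-2})$.
\end{proof}

\section{$2$-groups without a period}

From now on, $p = 2$, so $m+3 = 5$.  We begin with a lemma that is used both here and in the next section.

\begin{lemma} \label{two}
Let $i$ be thin with $5 \le i \le c-2$, and assume that neither $i$ nor $i+1$ has period $1$.  Let $S$ be the stabilizer of $w G_{i+3}$ under conjugation, and let $x \notin C_i$.
\begin{enumerate}
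\item[(a)] The elements that fix a point of $w G_{i+1}/G_{i+3}$ form the set $S \cup S^x$.  In particular, $b_i \ge 1$ outside this set.
\item[(b)] We have $S \le C_i$ and $\Phi (G) \not\le S$, so $\mu (S \cup S^x) \le 3/8$.
\item[(c)] If $i-1$ is thin and $i+1$ is not, then $\mu (S \cup S^x) \le 1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $G_{i+3}$, so $Y = G_{i+2}$ is central.  Since $w G_{i+1} = wY \cup w^x Y$, we have (a).

The map $\tau (g) = [w,g]$ is a homomorphism from $C_i$ to $Y$ with kernel $S$.  Put $u = [w,x]$.  The map $\sigma (g) = [u,g]$ is a homomorphism from $G$ onto $Y$ with kernel $C_{i+1}$.  By Lemma \ref{commutator}(a), we have $\tau ([x,y]) = \sigma (y)$ for $y \in C_i$.  Also, $\tau (x^2) = u^2 \sigma (x)$.  Hence, $\tau (\Phi (G))$ contains $\sigma (C_i)$, and it is all of $Y$ if $u^2 = 1$.

If $C_i \ne C_{i+1}$, then $\sigma (C_i) \ne 1$.  If $C_i = C_{i+1}$, then $|Y| = 2$, and $u^2 = 1$ because $i+1$ does not have period $1$.  In both cases, $\Phi (G) \not\le S$.  The union of two proper subgroups of $C_i$ contains at most $3/4$ of $C_i$, and this gives (b).

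In (c), we have $|G_i:G_{i+2}| = 4$, and so $G_i^2 \le G_{i+2}$.  By (\ref{power}), $u^2 = 1$.  Thus, $|C_i:S| = |Y| \ge 4$.
\end{proof}

For the rest of this section, we assume that no index has a period, and we consider only indices $i \ge 5$.  We will often use the identity $v^{h^2} = v [v,h]^2 [v,h,h]$.

\begin{lemma} \label{four}
If $i, \dots, i+3$ are thin, then there is $h \in \Phi (G)$ so that $h^2$ is a $4$-translation.
\end{lemma}

\begin{proof}
By Lemma \ref{two}(b), the subgroups $K_2 (i)$ and $K_2 (i+2)$ meet $\Phi (G)$ in proper subgroups.  Choose $h \in \Phi (G)$ outside both.  Since $h$ lies in $C_i, \dots, C_{i+3}$, it is a $2$-translation for both $i$ and $i+2$.  Work modulo $G_{i+5}$, and let $x \in X_4$.  Then $[x,h] \in G_{i+2} \setminus G_{i+3}$, and $[x,h,h]$ is the nonidentity element of $G_{i+4}$.  By Lemma \ref{elementary}, $[x,h]^2 = 1$.  The result follows.
\end{proof}

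To avoid fractions, let $f(i)$ be $128$ times the average of $1 - b_i$ over $G$.  We want to show that $f$ is at most $128/3$ on average.  If $i$ is not thin, then $f(i) \le 32$.  If $i$ is thin, then $f(i) \le 128 \mu (F_n)$ whenever $F_n$ is defined.

For a thin index $i$, let $\lambda_i : G \to \mathbb{F}_2$ be the homomorphism with kernel $C_i$.  When $i$, $i+1$, and $i+2$ are thin, we give $i$ one of six {\it types} according to the following table.  Here $\alpha$, $\beta$, and $\gamma$ denote linearly independent homomorphisms.
$$
\begin{array}{c|l|c}
\text{type} & (\lambda_i,\lambda_{i+1},\lambda_{i+2}) & \text{bound for } f(i) \\ \hline
E & (\alpha,\alpha,\text{anything}) & 32 \\
I & (\alpha,\beta,\gamma) & 38 \\
R & (\alpha,\beta,\beta) & 44 \\
T & (\alpha,\beta,\alpha+\beta) & 44 \\
B & (\alpha,\beta,\alpha) \text{ with } F_3 \ne F_2 & 32 \\
A & (\alpha,\beta,\alpha) \text{ with } F_3 = F_2 & 48
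\end{array}
$$

\begin{lemma} \label{types}
In each row of the table, $128 \mu (F_3)$ is at most the stated bound.  For type $A$, we have $K_3 = K_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{two}(b), the subgroup $\Phi (G)$ contains a $2$-translation, and $128 \mu (F_2) \le 48$.  By Lemma \ref{kernel}, $|G:K_2| \le 8$.  For type $E$, we have $|G:K_2| \le 4$, and Lemma \ref{gain} gives $128 \mu (F_2) \le 64 - 32$.

For types $I$, $R$, and $T$, there is a $3$-translation by Lemma \ref{commutator}(c), and we apply Lemma \ref{gain} with $n = 3$.  For type $I$, we have $|G:K_3| \le 64$ and $\mu (U) = 1/8$, which gives $48 - 2 - 8$.  For types $R$ and $T$, we have $|G:K_3| \le 32$, which gives $48 - 4$.

Suppose that $i$ has type $B$.  If $K_3 < K_2$, then Lemma \ref{gain} applies with $\mu (U) = 1/4$.  If $K_3 = K_2$, then $F_2 \setminus F_3$ contains a coset of $K_2$.  Either way, we obtain $48 - 16$.  Finally, a $3$-translation lies in $F_2 \setminus F_3$, so there is none for type $A$.
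\end{proof}

Only types $R$, $T$, and $A$ have bounds above $128/3$.  We improve the last two by looking further ahead.

\begin{lemma} \label{pairs}
Suppose that $i, \dots, i+3$ are thin.  If $i$ has type $A$, then $f(i) \le 47$.  If the types of $i$ and $i+1$ are $AT$, $TA$, $AA$, or $TT$, then $f(i)$ is at most $46$, $42$, $40$, or $28$, respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{four}, we may apply Lemma \ref{gain} with $n = 4$.  If $i$ has type $A$, then $|G:K_3| \le 8$, so $|G:K_4| \le 128$ and $f(i) \le 48 - 1$.  For $AT$, we have $\lambda_{i+3} = \lambda_{i+1} + \lambda_{i+2}$, so $|G:K_4| \le 64$ and $f(i) \le 48 - 2$.

If $i+1$ has type $A$, then
$$
K_3 (i) \le K_2 (i+1) = K_3 (i+1) = C_G (G_{i+1}/G_{i+5}),
$$
and so $|K_3:K_4| \le 2$.  For $TA$, this gives $|G:K_4| \le 64$ and $f(i) \le 44 - 2$.  For $AA$, it gives $|G:K_4| \le 16$ and $f(i) \le 48 - 8$.  For $TT$, the four homomorphisms are $\alpha, \beta, \alpha + \beta, \alpha$.  Thus, $\mu (U) = 1/4$ and $f(i) \le 44 - 16$.
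\end{proof}

These estimates are not enough when the types $A$ and $T$ alternate.  That pattern needs a different argument, which does not rely on a $5$-translation.

\begin{lemma} \label{ATA}
If $i$, $i+1$, and $i+2$ have types $A$, $T$, and $A$, then $f(i) \le 40$.
\end{lemma}

\begin{proof}
The homomorphisms $\lambda_i, \dots, \lambda_{i+4}$ are $\alpha, \beta, \alpha, \alpha + \beta, \alpha$.  We work modulo $G_{i+6}$ and write $M_j$ for the image of $G_{i+j}$.  The group $\langle w \rangle M_1$ is abelian, and by Lemma \ref{elementary}, both $M_1/M_3$ and $M_4$ are elementary abelian.  Fix $v \in M_3 \setminus M_4$, and let $V$ be the set of $g \in G$ with $\alpha (g) = 0$ and $\beta (g) = 1$.

Let $g \in V$.  By Lemma \ref{lift}, $g$ lies in $F_2 (i)$ and in $F_2 (i+2) = F_3 (i+2)$.  Thus, $g$ centralizes an element of $M_2 \setminus M_3$.  It also centralizes $M_4$, but it does not centralize $v$.  Hence, $C_{M_2} (g)$ has index $2$ in $M_2$, and
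\begin{equation} \label{image}
[M_2,g] = \{ 1, [v,g] \}.
\end{equation}

Let $t = h^2$ be the $4$-translation of Lemma \ref{four}.  Since $[M_2,h] \le M_4$ and $h$ centralizes $M_4$, we see that $t$ centralizes $M_2$.  Next, choose $y$ with $\alpha (y) = 1$ and $\beta (y) = 0$, and put $r = y^2$.  For $x \in X_5$, both $[x,y]^2$ and $[x,y,y]$ lie in $M_3$, so $r \in K_2$.  On the other hand, $y$ lies in neither $C_{i+3}$ nor $C_{i+4}$, so $r$ moves every element of $M_3 \setminus M_4$.  Note that $Vt = Vr = V$.

We claim that if $g \in V$ fixes $x \in X_5$ and $gt \in F_5$, then $[x,t] = [v,g]$.  Since $t \in K_2$, Lemma \ref{lift} shows that a fixed point of $gt$ has the form $xu$ with $u \in M_2$.  Then $xu = (xu)^{gt} = x [x,t] u [u,g]$.  Thus, $[x,t]$ is a nonidentity element of $[M_2,g]$, and the claim follows from (\ref{image}).

Now suppose that $g \in V$ and that $g$, $gt$, $gr$, and $grt$ all lie in $F_5$.  Let $x$ and $x'$ be fixed points of $g$ and $gr$.  Since $r \in K_2$, we have $x' \in x M_2$, and so $[x,t] = [x',t]$.  Applying the claim to $g$ and to $gr$, we obtain $v^g = v^{gr}$.  This is a contradiction, as $v^g \in M_3 \setminus M_4$.

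It follows that at least a quarter of $V$ lies outside $F_5$.  Since $V \subseteq F_2$ and $\mu (V) = 1/4$, we conclude that $f(i) \le 48 - 8$.
\end{proof}

We now add up these estimates.

\begin{theorem} \label{no period}
If $G$ is a $2$-group in which no index has a period, then $c \le \frac{3}{2} b + 6$.
\end{theorem}

\begin{proof}
We may assume that $c > 5$.  By the {\it excess} of a set of indices, we mean the sum of $f(i) - 128/3$ over the set.  An index that is not thin has negative excess.

Let $s, \dots, \ell$ be a maximal run of thin indices in $[5,c-1]$.  The indices $s, \dots, \ell - 2$ have types, and these types form a word.  In this word, $R$ can be followed only by $E$, while $T$ and $A$ cannot be followed by $E$.  Reading from the left, we cut off pieces from the list below.  A letter in parentheses is the type that comes next, and it is not part of the piece.  The number under a piece bounds the sum of $f$ over it, by Lemmas \ref{types}, \ref{pairs}, and \ref{ATA}.
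$$
\begin{array}{ccccccccc}
E & I & B & T(T) & T(A) & A(A) & RE & TI & TB \\
32 & 38 & 32 & 28 & 42 & 40 & 76 & 82 & 76 \\[6pt]
AB & AI & AT(T) & AT(A) & TRE & ARE & ATI & ATB & ATRE \\
79 & 85 & 74 & 82 & 120 & 123 & 128 & 122 & 166
\end{array}
$$
No piece has positive excess.  When no more pieces can be cut off, what remains is either empty or one of $R$, $T$, $A$, $TR$, $AR$, $AT$, $ATR$.  Its excess is at most $48 + 44 + 44 - 128 = 8$.

Suppose that $\ell < c-1$, so $\ell + 1$ is not thin.  If $s < \ell$, then Lemma \ref{two} gives $f(\ell - 1) \le 48$ and $f(\ell) \le 32$, so the three indices $\ell - 1$, $\ell$, $\ell + 1$ have excess at most $-16$.  If $s = \ell$, then $f(\ell) + f(\ell + 1) \le 80$.  In both cases, $s, \dots, \ell + 1$ has negative excess.  If $\ell = c-1$, then $f(\ell) \le 64$, and the run has excess at most $8 + 16/3 + 64/3 < 35$.

Therefore, $[5,c-1]$ has excess less than $35$, and so $b > \frac{2}{3} (c-5) - \frac{35}{128}$.
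\end{proof}

\section{$2$-groups with a period}

In the dihedral group of class $c$, the average of $\log_2 |G:C_G (g)|$ is at most $c/2$.  Thus, a uniform average cannot prove Theorem \ref{first} in general.  We will use the following observation instead.  Suppose that $s$ is a real function on $G$ with $s \le b$, and that $K$ is a subgroup of index at most $q$.  Writing $\bar s$ and $\bar s_K$ for the averages of $s$ over $G$ and over $K$, we have
\begin{equation} \label{weight}
\bar s \le \frac{1}{q}\, \bar s_K + \Bigl( 1 - \frac{1}{q} \Bigr) b.
\end{equation}

Together with Theorem \ref{no period}, the next result completes the proof of Theorem \ref{first}.

\begin{theorem}
If $G$ is a $2$-group in which some index has a period, then $c \le \frac{3}{2} b + 7$.
\end{theorem}

\begin{proof}
Let $k$ and $e \in \{1,2\}$ be as in Lemma \ref{period}.  We call the $n_1$ indices in $[5,k-2]$ the {\it head} and the $n_2$ indices in $[k,c-2]$ the {\it tail}.  Then $n_1 + n_2 \ge c - 7$.  For each of these indices, we define a function $s_i$ with $0 \le s_i \le b_i$, and we let $s$ be the sum of these functions.

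Let $i$ be in the head.  There are four cases.
\begin{enumerate}
\item If $|G:C_i| \ge 4$, let $s_i$ be $0$ on a subgroup of index $4$ that contains $C_i$, and $1$ elsewhere.
\item If $|G:C_i| = 2$ and $i$ is not thin, let $s_i$ be $0$ on $C_i$, and $3/2$ elsewhere.  The proof of Lemma \ref{basic} shows that $s_i \le b_i$.
\item Suppose that $i$ is thin and $i-1$ is not a thin index of the head.  In the notation of Lemma \ref{two}, choose $S_1$ of index $2$ in $C_i$ with $S \le S_1$.  Let $s_i$ be $0$ on $S_1 \cup S_1^x$, and $1$ elsewhere.
\item Suppose that $i-1$ and $i$ are both thin indices of the head.  By Lemma \ref{period}(c), we have $e = 2$ and $i+1$ is not thin.  Let $s_i$ be $0$ on the set $S \cup S^x$ of Lemma \ref{two}(c), and $1$ elsewhere.
\end{enumerate}
The average of $s_i$ over $G$ is at least $5/8$ in the third case and at least $3/4$ in the others.  The third case does not occur for two consecutive indices, so the head contributes at least $\frac{11}{16} n_1 - \frac{1}{16}$ to $\bar s$.  The average of $s_i$ over any subgroup is at most $3/4$ in the first three cases and at most $1$ in the fourth.

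Suppose that $e = 1$.  By Lemma \ref{period}(b), $C_j = C_k$ for every $j$ in the tail.  For these $j$, let $s_j$ be $0$ on $K = C_k$, and $1$ elsewhere.  Then $\bar s \ge \frac{11}{16} n_1 + \frac{1}{2} n_2 - \frac{1}{16}$ and $\bar s_K \le \frac{3}{4} n_1$.  Using (\ref{weight}) with $q = 4$, we obtain
$$
b \ge \tfrac{4}{3} \bar s - \tfrac{1}{3} \bar s_K \ge \tfrac{2}{3} (n_1 + n_2) - \tfrac{1}{12}.
$$

Suppose that $e = 2$.  For $j$ in the tail, let $s_j$ be $0$ on $F_2 (j)$, and $1$ elsewhere.  By Lemma \ref{period}(a), no index from $k$ onward has period $1$, so Lemma \ref{two} shows that $s_j$ has average at least $5/8$.  Let $K$ be the intersection of the subgroups $K_2 (j) = C_G (G_j/G_{j+3})$ for $j$ in the tail.  By Lemma \ref{period}(b), $K_2 (j)$ depends only on the parity of $j$, and $C_j \cap C_{j+1} = C_k \cap C_{k+1}$.  This intersection acts on $X_2 (j)$ by translations, so it contains $K_2 (j)$ with index at most $2$.  Hence, $|G:K| \le 16$.  We have $\bar s \ge \frac{11}{16} n_1 + \frac{5}{8} n_2 - \frac{1}{16}$ and $\bar s_K \le n_1$.  Using (\ref{weight}) with $q = 16$, we obtain
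$$
b \ge \tfrac{16}{15} \bar s - \tfrac{1}{15} \bar s_K \ge \tfrac{2}{3} (n_1 + n_2) - \tfrac{1}{15}.
$$

In both cases, $c - 7 \le \frac{3}{2} b + \frac{1}{8}$.  Since $b$ and $c$ are integers, $c - 7 \le \frac{3}{2} b$.
\end{proof}

\section{Better bounds?}

The dihedral $2$-groups have $c = b+1$, so no coefficient smaller than $1$ is possible for $p = 2$.  Thus, the best coefficient for $2$-groups lies between $1$ and $3/2$.  We have no reason to believe that $3/2$ is the correct value, and we have not tried to optimize the additive constants.  Our estimates for an index $i$ never look below $G_{i+6}$ when $p = 2$, and longer sections may well give further savings.  We do not know whether such savings can bring the coefficient arbitrarily close to $1$.

\end{document}
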